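\documentclass{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\symm}{\mathfrak S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\one}{\bm 1}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\Mb}{\overline M}

\title[Normal approximation on conjugacy classes]{Normal Approximation for Local Permutation Statistics on Conjugacy Classes}
\author{Claude}
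\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Berry--Esseen bound for every local permutation statistic on every conjugacy class of $\symm_n$. The error is at most a constant times the largest influence of a position divided by the standard deviation. This gives a quantitative central limit theorem for the regular statistics of Hamaker and Rhoades.

For a vincular pattern whose longest block has size $b$, on any class moving a proportion $\rho$ of the points, we show the error is $O((n\rho^b)^{-1/2})$. We also show that the Gaussian limit of F\'eray and Kammoun is nondegenerate whenever $\rho$ stays away from $0$, which answers their question. The exponent $b$ is best possible for every $b$. Classical pattern counts are asymptotically normal exactly when the number of moved points diverges, and consecutive pattern counts exactly when their variance does. For general vincular patterns, normality is not monotone in the number of moved points.
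\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Once the moments of a permutation statistic are known, one wants the shape of its distribution. We study this question for a uniformly random element of a conjugacy class $K_\lambda\subseteq\symm_n$. Write $m_i$ for the number of parts of $\lambda$ equal to $i$. The class moves $s=n-m_1$ points, and we set $\rho=s/n$.

Following Hamaker and Rhoades \cite{HR}, a statistic $f:\symm_n\to\mathbb R$ is \emph{$k$-local} if it has an expansion
\begin{equation}\label{eq:exp}
f=\sum_{(I,J)}c_{IJ}\one_{IJ}.
\end{equation}
Here $I$ and $J$ are equally long lists of at most $k$ distinct elements of $[n]$, and $\one_{IJ}$ is the indicator of $w(I)=J$. For the subfamily of \emph{regular} statistics, Hamaker and Rhoades showed that moments on $K_\lambda$ are rational functions of $n,m_1,m_2,\dots$, and they studied laws of large numbers and limiting variances. They asked on which cycle types regular statistics are asymptotically normal \cite[\S9.7]{HR}. The strongest answers we know, due to F\'eray and Kammoun \cite{FK} and Dubach \cite{Du}, concern pattern counts.

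For a nonconstant random variable $X$ with standard deviation $\sd X=\sqrt{\VV X}$, let
\[
\dK(X)=\sup_z\big|\PP(X-\EE X\le z\sd X)-\Phi(z)\big|,
\]
where $\Phi$ is the standard normal distribution function. A sequence of random variables is \emph{asymptotically normal} if $\dK\to0$. Whenever we write $\dK(X)$, we assume $X$ is nonconstant. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $k$ or on a fixed statistic, but never on $n$ or $\lambda$.

We bound $\dK$ with no hypothesis on the cycle type. The following example shows what to expect.

\begin{example}
Kim and Lee \cite{KL} proved that the descent number is asymptotically normal when $\rho$ has a positive limit. We will see that on every class
\[
\dK(\des)\asymp\min\big(1,(n\rho^2)^{-1/2}\big).
\]
So $\des$ is asymptotically normal if and only if $s/\sqrt n\to\infty$. The upper bound has two ingredients: a position takes part in at most two descents, and the variance has order $n\rho^2$ once this quantity is large.
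\end{example}

\subsection{Local and regular statistics}
The first ingredient makes sense for any local statistic. Let $\Omega$ be $\symm_n$ or $K_\lambda$, with the uniform measure. For a transposition $t$, a \emph{move} is $w\mapsto tw$ on $\symm_n$ and $w\mapsto twt$ on $K_\lambda$.

\begin{definition}
The \emph{influence} of the expansion \eqref{eq:exp} at $w$ is
\[
M(w)=\max_{i\in[n]}\sum_{(I,J):\,i\in I}|c_{IJ}|\,\one_{IJ}(w).
\]
Let $\Mb(w)$ be the largest value of $M$ within two moves of $w$.
\end{definition}

\begin{theorem}\label{t:local}
There is a constant $C_k$ such that every $k$-local statistic $f$ on $\Omega$ satisfies
\[
\dK(f)\le C_k\frac{\|\Mb\|_2}{\sd f}\le C_k\frac{\max_\Omega M}{\sd f}.
\]
\end{theorem}

For $k=1$, bounds of this shape are due to Bolthausen \cite{Bo} on $\symm_n$ and to Goldstein \cite{Go} on classes without fixed points. For $k=2$ on $\symm_n$, see \cite{ZBCL,LSX}.

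In Section~\ref{s:regular} we attach to a regular statistic an integer called its \emph{height}. Theorem~\ref{t:local} then has the following consequence.

\begin{corollary}\label{c:regular}
Let $\stat$ be a regular statistic of size $k$ and height $h$. There is a polynomial $G$ such that, on every class,
\[
\VV(\stat)=n^{2h-1}G\Big(\frac{m_1}n,\dots,\frac{m_{2k}}n\Big)+O(n^{2h-2})
\quad\text{and}\quad
\dK(\stat)\lesssim\frac{n^{h-1}}{\sd(\stat)}.
\]
In particular, $\dK(\stat)=O(n^{-1/2})$ along any sequence of classes on which $G$ stays away from zero.
\end{corollary}

\subsection{Vincular patterns}
Let $v\in\symm_k$ with $k\ge2$, and let $A\subseteq[k-1]$. An \emph{occurrence} of the vincular pattern $(v,A)$ in $w$ is a sequence $i_1<\dots<i_k$ such that $w(i_1),\dots,w(i_k)$ are in the same relative order as $v$, and $i_{a+1}=i_a+1$ for all $a\in A$. Let $N$ count occurrences. Joining $a$ to $a+1$ for $a\in A$ cuts $[k]$ into \emph{blocks} $B_1,\dots,B_m$, listed from left to right. Let $b$ be the largest block size. The pattern is \emph{classical} if $b=1$ and \emph{consecutive} if $m=1$.

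Hofer \cite{Ho} proved that $N$ is asymptotically normal on $\symm_n$. Her theorem was extended to certain cycle types in \cite{Ka,HR}. F\'eray and Kammoun \cite{FK} then showed that if $m_1/n\to\alpha$ and $m_2/n\to\beta$, then $(N-\EE N)/n^{m-1/2}$ converges with all moments to a possibly degenerate Gaussian. They proved nondegeneracy for classical patterns when $\alpha<1$, and asked for a characterization of degeneracy in general. For classical patterns, Dubach \cite{Du} obtained the rate $O(n^{-1/2})$ when the limit is nondegenerate.

Our second main result covers all patterns and all cycle types, including those with $\alpha=1$.

\begin{theorem}\label{t:vincular}
For every vincular pattern and every class,
\[
\dK(N)\lesssim(n\rho^b)^{-1/2}.
\]
Moreover, if $e\ge0$ is the integer of Definition~\ref{d:diag} and $n\rho^b$ exceeds a constant depending on the pattern, then
\begin{equation}\label{eq:var}
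n^{2m-1}\rho^{2e+b}\lesssim\VV(N)\lesssim n^{2m-1}\rho^{2e+1}.
\end{equation}
\end{theorem}

By \eqref{eq:var}, the limit of F\'eray and Kammoun is degenerate if and only if $\alpha=1$. For classical patterns, \eqref{eq:var} gives the exact order of the variance.

Neither the rate nor the exponent $b$ can be improved in general. One might still hope that each individual pattern has its own threshold for $s$. The last part of the next result shows this is false.

\begin{theorem}\label{t:sharp}
\leavevmode
\begin{enumerate}
\item For a consecutive pattern, $\dK(N)\asymp\min(1,1/\sd N)$. For descents, $\dK(\des)\asymp\min(1,(n\rho^2)^{-1/2})$.
\item A classical pattern count is asymptotically normal if and only if $s\to\infty$.
\item For $b\ge2$, the count of the decreasing pattern with two blocks of size $b$ is asymptotically normal if and only if $n\rho^b\to\infty$.
\item Let $v=12385674$, $A=[6]$ and $\lambda=(s,1^{n-s})$. Then $N$ is asymptotically normal if $1\ll s\ll n^{1/3}$ or $s\gg n^{6/7}$, but not if $s\asymp n^{2/3}$.
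\end{enumerate}
\end{theorem}

\subsection*{Outline}
{\bf Section~\ref{s:background}} describes how random transpositions act on local functions. {\bf Section~\ref{s:local}} proves Theorem~\ref{t:local}, and {\bf Section~\ref{s:regular}} applies it to regular statistics. {\bf Section~\ref{s:vincular}} proves Theorem~\ref{t:vincular}; the main work is the lower bound on the variance. {\bf Section~\ref{s:sharp}} proves Theorem~\ref{t:sharp}, and {\bf Section~\ref{s:end}} lists what remains open.

\section{Background}\label{s:background}

\subsection{Random transpositions}
For $f:\symm_n\to\mathbb R$ and a transposition $t$, write $f^t(w)=f(tw)$ and $\Delta_tf=f^t-f$. Summing over all transpositions, define
\[
L=\frac1n\sum_t\Delta_t,\qquad
\Gamma(f,g)=\frac1{2n}\sum_t\Delta_tf\,\Delta_tg,\qquad
|\nabla f|=\Gamma(f,f)^{1/2}.
\]
Then $\EE\,\Gamma(f,g)=-\EE(fLg)$. The operators $P_u=e^{uL}$ for $u\ge0$ are self-adjoint and average $f$ over its left translates. They commute with every $\Delta_t$, because the sum of all transpositions is central. Put $P=P_1$.

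The space $\Loc_k$ of $k$-local functions is stable under translation, and $\Loc_k\cdot\Loc_k\subseteq\Loc_{2k}$. It is the sum of the isotypic components indexed by partitions with first part at least $n-k$; see \cite[Thm.~7]{EFP} and \cite[Ch.~3]{HR}. We use locality through the next lemma.

\begin{lemma}\label{l:spec}
Let $f\in\Loc_k$.
\begin{enumerate}
\item The nonzero eigenvalues of $-L$ on $\Loc_k$ lie in $[1,k]$. Hence $\VV f\le\EE|\nabla f|^2\le k\VV f$.
\item There is a polynomial $q$, depending on $n$ and $k$, whose coefficients have absolute sum $O(1)$ and for which $f-\EE f=Pq(P)(1-P)f$.
\item We have $\EE|f-\EE f|\lesssim\EE|\nabla f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of all transpositions acts on an irreducible by the sum $c(\cdot)$ of the contents of its diagram \cite{DS}. So for $\nu\vdash j$, the eigenvalue of $-L$ on the component $(n-j,\nu)$ is
\[
j-\frac1n\Big(\binom j2+c(\nu)\Big).
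\]
Since $|c(\nu)|\le\binom j2$, this lies between $j(n-j+1)/n$ and $j$. This gives (1).

It follows that $P$ has $O(1)$ eigenvalues $p\ne1$ on $\Loc_k$, all in $[e^{-k},e^{-1}]$. Define $q$ by
\[
1-z(1-z)q(z)=\prod_p\Big(1-\frac{z(1-z)}{p(1-p)}\Big).
\]
The right side is $1$ at $z=1$ and vanishes at each $p$, which gives (2).

By (2), part (3) follows from $\|f-Pf\|_1\le\sqrt2\,\EE|\nabla f|$. This inequality comes from \cite[\S4]{KKRT}, following Ledoux, and we recall the argument. If $|\chi|\le1$, then Jensen's inequality gives
\[
1\ge P_u(\chi^2)-(P_u\chi)^2=2\int_0^uP_a\big(|\nabla P_{u-a}\chi|^2\big)\,da\ge2u|\nabla P_u\chi|^2.
\]
Therefore $\EE[\chi(f-Pf)]=\int_0^1\EE\,\Gamma(P_u\chi,f)\,du\le\sqrt2\,\EE|\nabla f|$.
\end{proof}

\subsection{Labels}\label{ss:labels}
Fix $\pi\in K_\lambda$. If $w$ is uniform in $\symm_n$, then $\Sigma=w\pi w^{-1}$ is uniform in $K_\lambda$. This description is also the starting point of \cite{FK,Du}. We call $w^{-1}(i)$ the \emph{label} of the point $i$. Replacing $w$ by $tw$ replaces $\Sigma$ by $t\Sigma t$.

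The function $\one_{IJ}(\Sigma)$ is a sum of indicators prescribing the labels on $I\cup J$, and at most one of them is nonzero. So a $k$-local function of $\Sigma$ is a $2k$-local function of $w$, with influence at most $2M(\Sigma)$. It therefore suffices to prove Theorem~\ref{t:local} on $\symm_n$.

On $K_\lambda$ we write $\Delta_tf(\Sigma)=f(t\Sigma t)-f(\Sigma)$. Lemma~\ref{l:spec}(1) becomes
\begin{equation}\label{eq:poincare}
\VV f\le\frac1{2n}\sum_t\EE(\Delta_tf)^2\le2k\,\VV f.
\end{equation}

\section{Local Statistics}\label{s:local}

We follow the scheme of the second order Poincar\'e inequalities of Chatterjee \cite{Ch} and Nourdin, Peccati and Reinert \cite{NPR}. The task is to control second differences by the influence.

Fix an expansion \eqref{eq:exp} on $\symm_n$. A term has \emph{weight} $|c_{IJ}|$, is \emph{realized} at $w$ if $w(I)=J$, and \emph{meets} $t$ if $t$ moves an element of $J$. The terms realized at $w$ that meet $t$ have total weight at most $2M(w)$. Terms that do not meet $t$ are unchanged by $w\mapsto tw$. Hence
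\begin{equation}\label{eq:diff}
|\Delta_tf|\le4\Mb\qquad\text{and}\qquad|\Delta_t\Delta_rf|\le8\Mb.
\end{equation}

\begin{lemma}\label{l:hess}
There is a function $R\ge\Mb$ with $\|R\|_2\le2\|\Mb\|_2$ such that every row and column sum of the matrix $(|\Delta_t\Delta_rf|)_{r,t}$ is $\lesssim nR$.
\end{lemma}

\begin{proof}
Split the transpositions $(i\ j)$ into $n$ families according to $i+j$ modulo $n$. Within a family, they are disjoint. Choose a family uniformly, keep each member independently with probability $1/2$, and let $T$ be the product of those kept. Set $R(w)=\Mb(w)+\EE_T\Mb(Tw)$. The norm bound follows from Jensen's inequality.

Each row and column has at most $2n$ entries for which $r$ and $t$ overlap, and \eqref{eq:diff} handles these. For disjoint $r$ and $t$ the matrix is symmetric, so we may fix $r$ and sum over $t$ disjoint from $r$. Only terms meeting both $r$ and $t$ contribute to $\Delta_t\Delta_rf(w)$, and they must be realized at $w'$ or at $tw'$ for some $w'\in\{w,rw\}$.

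A term meets at most $kn$ transpositions. So the terms realized at $w'$ contribute at most $2knM(w')$ in all.

Now consider a term that meets $t$ and is realized at $tw'$. With probability at least $2^{-k}/n$, the transposition $t$ is the only factor of $T$ that the term meets. In that case the term is realized at $Tw'$. For a given term, these events are disjoint as $t$ varies. So the total contribution is at most $2^{k+1}n\,\EE_TM(Tw')$. Finally, $M(Tw')\le\Mb(Tw)$, because $Trw=(TrT)Tw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Adding a constant does not change $M$, so we may assume $\EE f=0$ and $\VV f=1$. With $q$ as in Lemma~\ref{l:spec}, set
\[
g=\int_0^1P_{1+u}\,q(P)f\,du.
\]
Then $g\in\Loc_k$, $-Lg=f$ and $\|g\|_2\le1$.

Let $q^+$ be obtained from $q$ by taking absolute values of the coefficients, and put $R'=\int_0^1P_{1+u}\,q^+(P)R\,du$. Since $\theta e^{-2\theta}\le1$ for every eigenvalue $\theta$ of $-L$, we have
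\begin{equation}\label{eq:Rprime}
\|R'\|_2+\big\||\nabla R'|\big\|_2\lesssim\|\Mb\|_2.
\end{equation}
The operators $P_u$ preserve positivity and commute with differences. So $|\Delta_tg|\le4R'$, and the row and column sums of $(|\Delta_t\Delta_rg|)$ are $\lesssim nR'$.

{\bf Claim:} {\em We have $\EE|1-\Gamma(f,g)|\lesssim\|\Mb\|_2$.}

Reindexing the sum in $\Gamma$ by $t\mapsto rtr$ shows that $\Gamma(f,g)^r=\Gamma(f^r,g^r)$. Thus
\[
\Delta_r\Gamma(f,g)=\Gamma(\Delta_rf,g)+\Gamma(f,\Delta_rg)+\Gamma(\Delta_rf,\Delta_rg).
\]
We bound each summand in the norm $(\frac1{2n}\sum_r(\cdot)^2)^{1/2}$. The operator norm of a matrix is at most its largest absolute row or column sum. So the first two summands have norms $\lesssim R|\nabla g|$ and $\lesssim R'|\nabla f|$.

For the third, \eqref{eq:diff} and Lemma~\ref{l:hess} give $|\nabla\Delta_rf|\lesssim R$. By Cauchy--Schwarz its norm is $\lesssim RZ$, where $Z^2=\frac1{2n}\sum_r|\nabla\Delta_rg|^2$. Two applications of Lemma~\ref{l:spec}(1) give $\EE Z^2\le k^2$.

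Together these bounds show that $\EE|\nabla\Gamma(f,g)|\lesssim\|\Mb\|_2$. The function $\Gamma(f,g)$ is $2k$-local with mean $-\EE(fLg)=1$, so the claim follows from Lemma~\ref{l:spec}(3).

We finish with Stein's method, using a monotonicity argument of Shao and Zhang \cite{SZ}. Fix $z$, and let $\varphi$ be the bounded solution of
\[
\varphi'(x)-x\varphi(x)=\one_{x\le z}-\Phi(z).
\]
The function $x\varphi(x)$ is increasing and has absolute value at most $1$ \cite[Lemma~2.3]{CGS}. So $\psi(x)=x\varphi(x)+\one_{x>z}$ is increasing, $|\psi|$ and $|\varphi'|$ are at most $2$, and $|\varphi'(x)-\varphi'(y)|\le|\psi(x)-\psi(y)|$. It follows that
\[
|\Delta_t\varphi(f)-\varphi'(f)\Delta_tf|\le\Delta_tf\,\Delta_t\psi(f).
\]
Since $\EE[f\varphi(f)]=\EE\,\Gamma(g,\varphi(f))$, we obtain
\[
|\PP(f\le z)-\Phi(z)|\le2\EE|1-\Gamma(f,g)|+\frac1{2n}\sum_t\EE\big[|\Delta_tg|\,\Delta_tf\,\Delta_t\psi(f)\big].
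\]
The function $|\Delta_tg|$ is invariant under $w\mapsto tw$, so it is at most $2(R'+R'^{\,t})$. After this substitution, the change of variables $w\mapsto tw$ bounds the last term by
\[
-\frac2n\sum_t\EE\big[\psi(f)(R'+R'^{\,t})\Delta_tf\big]
=-4\,\EE\big[\psi(f)\big(R'Lf+\Gamma(R',f)\big)\big].
\]
This is $\lesssim\|\Mb\|_2$ by Cauchy--Schwarz, \eqref{eq:Rprime} and Lemma~\ref{l:spec}(1).
\end{proof}

\section{Regular Statistics}\label{s:regular}

We recall the definition from \cite{HR}. Let $U$ and $V$ be lists of $k$ distinct elements with $U\cup V=[m]$. Let $C\subseteq[m-1]$, and let $f$ be a real polynomial in $m$ variables. The associated \emph{constrained translate} is
\[
T^f_{(U,V),C}=\sum_\ell f(\ell_1,\dots,\ell_m)\,\one_{\ell(U)\,\ell(V)},
\]
summed over $1\le\ell_1<\dots<\ell_m\le n$ with $\ell_{c+1}=\ell_c+1$ for $c\in C$. It has \emph{size} $k$ and \emph{power} $k+\deg f-|C|$. A \emph{regular statistic} is a finite linear combination of constrained translates.

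\begin{definition}
Form the graph on $[m]$ with the edges $\{u_i,v_i\}$ and the edges $\{c,c+1\}$ for $c\in C$. If it has $\gamma$ components, the translate has \emph{height} $\gamma+\deg f$.
\end{definition}

The size and height of a regular statistic are the largest ones occurring in a given expansion into translates.

\begin{proof}[Proof of Corollary~\ref{c:regular}]
In a term realized at $w$, the location of one vertex determines the locations of all vertices in its component. So at most $kn^{\gamma-1}$ realized terms of a translate use a given position, and $M\lesssim n^{h-1}$. Theorem~\ref{t:local} gives the bound on $\dK$. By \eqref{eq:poincare} and \eqref{eq:diff}, we also have $\VV(\stat)\lesssim n^{2h-1}$.

Let $q$ be the largest $|C|$ in the expansion, and let $(n)_q$ denote a falling factorial. By \cite[Thm.~1.3]{HR2}, the quantity $(n)_{dq}\EE(\stat^d)$ is a polynomial in $n,m_1,\dots,m_{dk}$. So $(n)_q^2(n)_{2q}\VV(\stat)$ is a polynomial in $n,m_1,\dots,m_{2k}$. It is $O(n^{2h-1+4q})$ at all nonnegative integer points with $n-\sum_iim_i>2k$, since each such point comes from a cycle type. These points include all large multiples of the integer points of an open cone, so the total degree is at most $2h-1+4q$. The homogeneous part of that degree gives $G$.
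\end{proof}

\begin{remark}
In \cite[\S8.3]{HR} the variance of a statistic of power $p$ is normalized by $n^{2p-1}$. This needs a hypothesis such as $h\le p$, which holds for vincular patterns. For example, $T^1_{(12,34),\{1,3\}}$ has power $0$ and height $1$. On $n$-cycles it is integer valued with mean $\binom{n-2}2/((n-1)(n-2))\to\frac12$. So its variance is at least $\frac14-o(1)$, which is not $O(n^{-1})$.
\end{remark}

\section{Vincular Pattern Counts}\label{s:vincular}

Fix a pattern $(v,A)$, let $\Sigma$ be uniform in $K_\lambda$, and put $\Lambda=n\rho^b$. In proving Theorem~\ref{t:vincular} we may assume $\Lambda$ is large. We call elements of $[k]$ \emph{indices}, elements of $[n]$ \emph{points}, and intervals of points \emph{windows}. In the natural expansion of $N$, the influence $M$ is the largest number of occurrences through one point.

The next definition describes the indices that can typically sit on fixed points.

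\begin{definition}\label{d:diag}
A set $E\subseteq[k]$ is \emph{diagonal} if $v$ is increasing on $E$ and $v(E\cap B)$ is a possibly empty interval of integers for each block $B$. Let $e$ be the minimum of $k-|B|-|E|$ over blocks $B$ and diagonal sets $E$ disjoint from $B$. Set $\mu=n^{m-1}\rho^e$.
\end{definition}

We will show that $\|\Mb\|_2\lesssim\mu$ and $\VV(N)\gtrsim\Lambda\mu^2$.

\subsection{The influence}
The \emph{type} of an occurrence $(i_1,\dots,i_k)$ records the set $F$ of indices $a$ with $\Sigma(i_a)=i_a$. It also records the \emph{links} $a\to a'$, which are the pairs of distinct indices with $\Sigma(i_a)=i_{a'}$. Links join the blocks into connected \emph{clusters}. A cluster $c$ has $|c|$ blocks and $\ell_c$ links.

A \emph{placement} of $c$ puts its blocks on disjoint windows. It is \emph{valid} if the indices in $F$ land on fixed points, the other indices land on moved points, and the links of $c$ hold. Let $Y_c$ count valid placements. The location of one index determines a valid placement, so
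\begin{equation}\label{eq:pin}
\text{each point lies in at most $k$ valid placements of $c$.}
\end{equation}

The pattern $v$ is increasing on $F$, but $F$ need not be diagonal. Suppose $a<a''$ are successive elements of $F\cap B$ with $v(a'')>v(a)+1$. Then some entry of the occurrence has a value strictly between $i_a$ and $i_{a''}$, so a link ends at an index between $a$ and $a''$. Thus if $q$ links end in $B$, the set $F\cap B$ splits into at most $q+1$ runs, each of whose values form an interval.

Keep a longest run in each block. The union $F'$ of these runs is diagonal. From $B$ we discard nothing if $q=0$, at most $(b-1)/2$ indices if $q=1$, and at most $b-1$ indices in any case. So we discard at most $\ell_c(b-1)/2$ indices from $c$. Let $d_c$ be the number of indices of $c$ outside $F'$, and put
\[
y_c=n^{|c|}\rho^{d_c}\ge\Lambda^{|c|}\ge1.
\]

\begin{lemma}\label{l:cluster}
Fix a type.
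\begin{enumerate}
\item Delete clusters containing $r\ge1$ blocks in total. The product of the $y_c$ over the remaining clusters is at most $\mu\Lambda^{1-r}$.
\item Condition on the labels of a set $Q$ of $O(1)$ points, and take a list of $O(1)$ clusters, with repetition allowed. The expected number of ways to place them validly, disjoint from each other and from $Q$, is $\lesssim\prod_cy_c\Lambda^{-\ell_c/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a deleted block. Since $F'\setminus B$ is diagonal, we have $e\le\sum d_c+b(r-1)$, where the sum is over the remaining clusters. This gives (1).

Suppose $c$ has $u$ indices outside $F$. The links form paths and cycles on them without loops, so there are at most $u-\ell_c/2$ components. The labels on a component are determined by any one of them, and that label is one of the $s$ points moved by $\pi$. So given disjoint placements are all valid with probability $\lesssim\prod_c\rho^us^{-\ell_c/2}$. There are at most $n^{|c|}$ placements of $c$, and $u\ge d_c-\ell_c(b-1)/2$. Since $s\rho^{b-1}=\Lambda$, this gives (2).
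\end{proof}

\begin{proposition}\label{p:upper}
We have $\|\Mb\|_2\lesssim\mu$ and $\VV(N)\lesssim s\mu^2$.
\end{proposition}

\begin{proof}
From a $p$-tuple of valid placements of $c$, select a maximal disjoint subfamily. By \eqref{eq:pin} there are $O(1)$ choices for the other members. Lemma~\ref{l:cluster}(2) therefore gives $\|Y_c\|_p\lesssim y_c$ for each fixed $p$.

Conjugation by $t$ does not affect the validity of a placement that avoids the two points of $t$. So it changes $Y_c$ by $O(1)$. Applying \eqref{eq:pin} to the cluster $c_0$ through a given point, we get
\[
\Mb\lesssim\sum_{\text{types}}\sum_{c_0}\prod_{c\ne c_0}(Y_c+1).
\]
H\"older's inequality and Lemma~\ref{l:cluster}(1) give the first bound. All but at most $sn$ transpositions commute with $\Sigma$, so the second follows from \eqref{eq:poincare} and \eqref{eq:diff}.
\end{proof}

\subsection{Scores}
We prove the lower bound along sequences. Assume that $\Lambda\to\infty$ and $\rho\to\rho_*\in[0,1]$. In particular, $s\to\infty$.

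We first count the ways to complete one block to an occurrence. The resulting functions play the role of the Hoeffding projections used for classical patterns in \cite{JNZ,Du}.

Let $B$ be a block and $E$ a diagonal set disjoint from $B$. Let $x\in[0,1]$, and let $y=(y_a)_{a\in B}\in[0,1]^B$ be weakly ordered like $v$ on $B$. Take free coordinates in $[0,1]$: a position $x_{B'}$ for each block $B'\ne B$, and a value $y_a$ for each $a\notin B\cup E$. Set $x_B=x$, and set $y_a=x_{B'}$ for $a\in E\cap B'$. Let $V_{B,E}(x,y)$ be the volume of the region where
\[
x_{B_1}\le\dots\le x_{B_m}\qquad\text{and}\qquad y_a\le y_{a'}\text{ whenever }v(a)<v(a').
\]
Moving $(x,y)$ by $\varepsilon$ alters this region by a set of volume $O(\varepsilon)$, so $V_{B,E}$ is Lipschitz. With $0^0=1$, define
\[
g_B=\sum_E\rho_*^{\,k-|B|-|E|-e}(1-\rho_*)^{|E|}\,V_{B,E}.
\]
The \emph{$B$-score} of a window $W=\{p+1,\dots,p+|B|\}$ is $g_B(p/n,\Sigma(W)/n)$ if $\Sigma$ on $W$ is ordered like $v$ on $B$, and is $0$ otherwise. Let $S(\Sigma)$ be the sum of the scores over all $B$ and $W$.

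We detect variance by swapping several points at once. Given a nonempty $J\subseteq[b]$, choose $p$ and $(q_j)_{j\in J}$ uniformly, independently of $\Sigma$, subject to the $p+j$ and $q_j$ being distinct points. Let $t_j$ exchange $p+j$ and $q_j$, and put $D=\prod_{j\in J}\Delta_{t_j}$.

\begin{lemma}\label{l:transfer}
For fixed $\delta>0$ and large $n$, we have
$\VV(N)\gtrsim\delta^2n\mu^2\,\PP(|DS|\ge\delta)$.
\end{lemma}

\begin{proof}
{\bf Claim:} {\em Condition on the labels of a set $Q$ of $O(1)$ points. The expected number of occurrences with two blocks meeting $Q$ is $o(\mu)$. If $W\cup\Sigma(W)\subseteq Q$, then the expected number of occurrences placing $B$ on $W$ is $\mu$ times the $B$-score of $W$, up to $o(\mu)$. Both errors are uniform.}

Call a cluster of an occurrence \emph{pinned} if it meets $Q\cup\Sigma^{-1}(Q)$. By \eqref{eq:pin}, there are $O(1)$ ways to place the pinned clusters. Suppose they contain $r\ge1$ blocks and the other clusters contain $\ell$ links. By Lemma~\ref{l:cluster}, the expected number of such occurrences is $\lesssim\mu\Lambda^{1-r-\ell/2}$. This is $o(\mu)$ unless $r=1$ and $\ell=0$, which proves the first statement.

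For the second, it remains to count occurrences with $B$ on $W$, $r=1$ and $\ell=0$. No link then ends outside $B$, so $E=F\setminus B$ is diagonal. These are exactly the occurrences in which the points $i_a$ for $a\notin B$ and the values $\Sigma(i_a)$ for $a\notin B\cup E$ are distinct and lie outside $Q$.

Assume $\Sigma$ has the correct order on $W$, fix $E$, and let $d=k-|B|-|E|$. The number of ways to choose these points and values in the required order is
\[
n^{m-1+d}\big(V_{B,E}(p/n,\Sigma(W)/n)+O(1/n)\big).
\]
Counting the available labels shows that each choice is realized with probability
\[
(\rho/n)^d\big((1-\rho)^{|E|}+O(1/s)\big).
\]
Since $d\ge e$, summing over $E$ proves the claim.

Now fix the $t_j$, and let $Q_0$ be the set of points they move. Let $Q_1=Q_0\cup\Sigma^{-1}(Q_0)$, let $Q_2$ consist of the points within distance $b$ of $Q_1$, and let $Q=Q_2\cup\Sigma(Q_2)$. Reveal $Q$ and its labels. These labels already force $Q$ to be the set constructed, so the remaining labels are uniform. The same is true for each of the $2^{|J|}$ conjugates of $\Sigma$ appearing in $D$.

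These conjugates agree outside $Q_1$ and map $Q_2$ into $Q$. Occurrences and windows that avoid $Q_1$ therefore cancel from $DN$ and $DS$. Applying the claim to each conjugate and each window meeting $Q_1$ gives
\[
\EE(DN\mid Q\text{ and its labels})=\mu\,(DS+o(1)),
\]
where $DS$ is determined by the revealed data. By Jensen's inequality, $\EE(DN)^2\gtrsim\delta^2\mu^2\PP(|DS|\ge\delta)$.

On the other hand, each $\Delta_t$ has norm at most $2$ on $L^2$. So $\EE(DN)^2\lesssim\EE(\Delta_{t_j}N)^2$ for any $j\in J$. The transposition $t_j$ takes each value with probability $O(n^{-2})$. Averaging over the $t_j$ and using the second inequality of \eqref{eq:poincare} gives $\EE(DN)^2\lesssim\VV(N)/n$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{l:swap}
There are $J\subseteq[b]$ and $\delta>0$ such that $\PP(|DS|\ge\delta)\ge\delta\rho^b$ along a subsequence.
\end{lemma}

\begin{proof}
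Moved points are of two kinds: those in $2$-cycles and those in longer cycles. Pass to a subsequence on which one kind, called \emph{common}, has at least $s/2$ points.

We will condition on each of the points $p+j$ and $q_j$ being fixed, moved, or common. Since $s\to\infty$, with conditional probability $1-o(1)$ no two of them are within two steps on a cycle of $\Sigma$. Given their labels, the other labels are uniform. Consider the locations of $p$, of the $q_j$, and of the images and preimages of the moved points among the $p+j$ and $q_j$. After division by $n$, these are asymptotically independent and uniform on $[0,1]$, except that image and preimage coincide on a $2$-cycle.

In particular, these locations are far apart with probability $1-o(1)$. When $|J|\ge2$, only windows containing every $p+j$ then contribute to $DS$. It suffices to find a conditioning of probability at least a constant times $\rho^b$ under which $DS$ is, up to $o(1)$, a function of the locations that is continuous and nonzero at some point. We write $x=p/n$.

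\smallskip
{\bf Case 1:} {\em $\rho_*>0$ and $b\ge2$.}

Take $J=[b]$, and condition on all $2b$ points being moved. Put $y_j^0=\Sigma(p+j)/n$ and $y_j^1=\Sigma(q_j)/n$. For $\epsilon\in\{0,1\}^b$, write $y^\epsilon=(y_j^{\epsilon_j})_j$. Then
\[
DS=\pm\sum_{|B|=b}\ \sum_\epsilon(-1)^{|\epsilon|}g_B(x,y^\epsilon),
\]
where the inner sum is over those $\epsilon$ for which $y^\epsilon$ is ordered like $v$ on $B$.

Let $B_i$ be the first block of size $b$. Choose $y^0\in(0,1)^b$ strictly ordered like $v$ on $B_i$, and let $j_0$ index its largest entry. Choose $y^1\in(0,1)^b$ with distinct entries, so that $y^1_{j_0}$ is below all entries of $y^0$ and the other $y^1_j$ are above them all. Since $b\ge2$, only $\epsilon=0$ contributes for $B_i$.

As $x\to0$, the term $E=\varnothing$ shows that $g_{B_i}(x,y^0)$ is at least a positive constant times $x^{i-1}$. Any later block $B_{i'}$ has $g_{B_{i'}}=O(x^{i'-1})=O(x^i)$. So the sum is nonzero for small $x$.

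\smallskip
{\bf Case 2:} {\em $\rho_*>0$ and $b=1$.}

Let $\kappa=\sum_Bg_B$, a continuous function on $[0,1]^2$, and put $\bar\kappa(x,y)=\kappa(x,y)+\kappa(y,x)$. Let $\nu$ be the measure that is uniform on the diagonal with probability $1-\rho_*$ and uniform on the square otherwise. Up to a positive factor, $\kappa(x,y)$ is the probability that $(x,y)$ and $k-1$ independent samples from $\nu$ form the pattern $v$.

The probability that $k$ samples form $v$ is unchanged if one increasing homeomorphism is applied to both coordinates. Such a map can change the uniform density on $[0,1]$ to $1+\varepsilon\xi$, for any bounded $\xi$ of mean zero and any small $\varepsilon$. Differentiating at $\varepsilon=0$ shows that
\begin{equation}\label{eq:reparam}
(1-\rho_*)\kappa(x,x)+\rho_*\int_0^1\bar\kappa(x,y)\,dy
\end{equation}
does not depend on $x$.

Suppose $\bar\kappa(x,y)=u(x)+u(y)$ for some function $u$. Then \eqref{eq:reparam} equals $u(x)+\rho_*\int u$, so $u$ is constant. Since $\kappa$ is nonnegative and nonzero, $\bar\kappa$ is a positive constant. But $\bar\kappa(0,0)>0$ forces $v(1)=1$, while $\bar\kappa(0,1)>0$ forces $v(1)=k$ or $v(k)=1$. This is impossible for $k\ge2$, so no such $u$ exists.

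Take $J=\{1\}$, and condition on $p+1$ and $q_1$ being common. Let $y$ and $z$ be the rescaled image and preimage of $p+1$. Let $x'$, $y'$ and $z'$ be the rescaled location, image and preimage of $q_1$. Up to $o(1)$,
\begin{align*}
DS={}&\kappa(x',y)+\kappa(z,x')-\kappa(x,y)-\kappa(z,x)\\
&+\kappa(x,y')+\kappa(z',x)-\kappa(x',y')-\kappa(z',x').
\end{align*}
When $z=y$ and $z'=y'$, this is $\bar\kappa(x',y)-\bar\kappa(x,y)+\bar\kappa(x,y')-\bar\kappa(x',y')$. It is not identically zero, since $u$ does not exist. By continuity this settles both kinds of common point.

\smallskip
{\bf Case 3:} {\em $\rho_*=0$.}

Now $g_B$ is the sum of the $V_{B,E}$ with $k-|B|-|E|=e$. Fix $x\in(0,1)$. A \emph{word} $\omega$ is a finite set $J\subseteq\mathbb Z$ together with distinct letters $\omega_j\in(0,1)\setminus\{x\}$ for $j\in J$. It models a few moved points among fixed points near $xn$.

Give $j\in\mathbb Z$ the value $\omega_j$ if $j\in J$ and the value $x$ otherwise, breaking ties increasingly from left to right. Score the intervals of $\mathbb Z$ using $g_B(x,\cdot)$ as before. Let $S(x,\omega)$ be the total change in score relative to the empty word, which is a finite sum.

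{\bf Claim:} {\em The function $S(x,\omega)$ is not identically zero, and it is either always $\ge0$ or always $\le0$.}

Suppose first that $v$ is the identity. Then $e=0$ and
\[
g_{B_i}(x,y)=\frac{\min(x,\min y)^{i-1}\,(1-\max(x,\max y))^{m-i}}{(i-1)!\,(m-i)!}.
\]
So $S(x,\omega)\le0$. A single letter below $x$ strictly lowers the score of the interval in which it plays the index $2$.

Suppose next that $v$ is not the identity. We show that all scores of the empty word vanish. Otherwise $V_{B,E}(x,(x,\dots,x))>0$ for some pair $(B,E)$ attaining $e$, with $v$ increasing on $B$. The region then has a point whose free coordinates are distinct and different from $x$, which shows that $E\cup B$ is diagonal. Some block $B'$ is not contained in $E\cup B$, because $v$ is not the identity. The block $B'$ and the diagonal set $(E\cup B)\setminus B'$ contradict the minimality of $e$.

Hence $S(x,\omega)\ge0$. For any pair $(B,E)$ attaining $e$, the definition of a diagonal set lets us choose distinct positions for the blocks, and distinct values outside $E$, in the required order. So $V_{B,E}>0$ on an open set, and $S$ is somewhere positive. This proves the claim.

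For a word $\omega$ with support $J$, let
\[
\phi(x,\omega)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}S(x,\omega|_{J'}).
\]
Only intervals containing $J$ contribute to $\phi$. In both subcases below, all other points within distance $2b$ of the locations under consideration are fixed with conditional probability $1-o(1)$, because $\rho\to0$.

{\bf Subcase 3.1:} {\em $\phi(x,\omega)\ne0$ for some $x$ and some word with $|J|\ge2$.}

After a translation, $J\subseteq[b]$. Condition on the $p+j$ being moved and the $q_j$ being fixed. This has probability $(1+o(1))\rho^{|J|}$. Conjugation by $t_j$ makes $p+j$ a fixed point, so $DS=\pm\phi(x,\omega)+o(1)$ with $\omega_j=\Sigma(p+j)/n$, as required.

{\bf Subcase 3.2:} {\em All such $\phi(x,\omega)$ vanish.}

Let $\kappa(x,y)$ be the value of $S$ on the one-letter word $y$, and define $\bar\kappa$ as in Case 2. By M\"obius inversion, $S(x,\omega)=\sum_j\kappa(x,\omega_j)$. The function $\kappa$ extends continuously to each of the closed triangles $y\ge x$ and $y\le x$. Write $\kappa_\pm(x)$ for its two limits on the diagonal.

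Take $\omega_j=x+j\varepsilon$ for $1\le j\le\ell$, and let $\varepsilon\downarrow0$. Every interval is increasing except those containing both $\ell$ and $\ell+1$. The score of an increasing interval tends to its score in the empty word. So $\ell\kappa_+(x)$ is bounded independently of $\ell$, and $\kappa_+=0$. An increasing word just below $x$ shows in the same way that $\kappa_-=0$.

If $\bar\kappa$ were constant off the diagonal, its value would be $\kappa_++\kappa_-=0$. Since $\kappa$ has constant sign, $\kappa$ and then $S$ would vanish, contradicting the claim. As $\bar\kappa$ is symmetric, there are therefore distinct $x,x',y$ with $\bar\kappa(x',y)\ne\bar\kappa(x,y)$.

Take $J=\{1\}$, and condition on $p+1$ being common and $q_1$ being fixed. This has probability at least $(\frac12-o(1))\rho$. In the notation of Case 2,
\[
DS=\kappa(x',y)+\kappa(z,x')-\kappa(x,y)-\kappa(z,x)+o(1).
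\]
This function is continuous and nonzero at a point with $z=y$, which settles both kinds of common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vincular}]
Suppose the bound $\VV(N)\gtrsim\Lambda\mu^2$ fails for arbitrarily large $\Lambda$. Then there is a sequence of classes with $\Lambda\to\infty$, $\rho$ convergent and $\VV(N)/(\Lambda\mu^2)\to0$. This contradicts Lemmas~\ref{l:transfer} and~\ref{l:swap}. With Proposition~\ref{p:upper}, this proves \eqref{eq:var}. Theorem~\ref{t:local} now gives
\[
\dK(N)\lesssim\frac{\mu}{\sqrt{\Lambda\mu^2}}=\Lambda^{-1/2}
\]
for large $\Lambda$. For bounded $\Lambda$ the inequality is trivial.
\end{proof}

\section{Sharpness}\label{s:sharp}

We prove the four parts of Theorem~\ref{t:sharp} in turn. In (2) and (3), sufficiency follows from Theorem~\ref{t:vincular}, as does the range $s\gg n^{6/7}$ in (4).

\begin{proof}[Proof of (1)]
For a consecutive pattern $M\le k$, so Theorem~\ref{t:local} gives the upper bound. By Chebyshev's inequality, an integer valued $X$ has an atom of mass at least $3/(16\sd X+4)$. The distance $\dK(X)$ is at least half of this mass, which gives the lower bound.

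For descents it remains to show that $\VV(\des)\lesssim n\rho^2$. A moved point with no moved neighbour accounts for exactly one descent. So $\des-s$ is determined by the maximal runs of two or more consecutive moved points and the values on them. Hence $\Delta_t\des=0$ unless one of the at most four positions where $\Sigma$ and $t\Sigma t$ differ lies in such a run of one of them. For uniform $t$ this has probability $O(\rho^2)$. Now apply \eqref{eq:poincare}.
\end{proof}

\begin{proof}[Proof of (2)]
If $s\not\to\infty$, pass to a subsequence on which the parts of $\lambda$ larger than $1$ do not change. Then $\Sigma$ is determined by two independent uniform choices: the permutation induced on its moved points, and the lengths of the $s+1$ gaps of fixed points around them.

For each induced permutation, $N$ is a sum of products of binomial coefficients in the gap lengths, so it is a polynomial of degree at most $k$ in them. After division by $n-s$, the gap lengths converge to the uniform distribution on a simplex. On the resulting finite-dimensional space of functions, the supremum and $L^2$ norms are therefore equivalent, uniformly for large $n$. So $(N-\EE N)/\sd N$ is uniformly bounded and cannot converge to a standard normal variable.
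\end{proof}

\begin{proof}[Proof of (3)]
Suppose $n\rho^b\to a<\infty$ along a subsequence, and let $Y$ count windows of $b$ moved points. An occurrence of a decreasing pattern contains at most one fixed point, so $Y=0$ implies $N=0$.

We have $\rho\to0$. In the factorial moments of $Y$, each group of overlapping windows contributes a factor $O(n\rho^{b+1})=o(1)$. So the $j$th factorial moment tends to $a^j$, and $\PP(Y=0)\to e^{-a}>0$. Thus $N$ has an atom whose mass does not tend to zero.
\end{proof}

\begin{proof}[Proof of (4)]
Consider an occurrence whose first block has at least four fixed points. The index $4$ is not among them. Indeed, it cannot be fixed together with a later index, since its value is the largest, nor together with the index $3$, since other values lie between theirs. So there are fixed indices $a<4<a'\le7$. The entries with pattern values between $a$ and $a'$ must fill the interval between $i_a$ and $i_{a'}$ in order. This forces $\Sigma(i_8)=i_4$, so the moved point $i_4$ determines the occurrence.

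Let $Y$ count windows of length $7$ with at least four moved points. We have shown that $N\le s+nY$. When $s\le n^{3/4}$, separating overlapping from disjoint pairs of windows gives $\EE Y\le\EE Y^2\lesssim n\rho^4=s^4/n^3$.

Suppose $1\ll s\ll n^{1/3}$, and let $Z$ count the points $i$ with $\Sigma(i)>i$ and $\Sigma^{-1}(i)>i$. Then $N=Z$ unless two moved points are within distance $6$, or a moved point is within distance $3$ of an end of $[n]$. This exception has probability $O(s^2/n)$. Hence
\[
\EE(N-Z)^2\lesssim s^4/n+n^2\EE Y^2=o(s).
\]
The variable $Z$ counts valleys in a uniform cyclic arrangement of $s$ letters. A letter is a valley with probability $\frac13$, adjacent letters are never both valleys, letters at distance two are both valleys with probability $\frac2{15}$, and letters farther apart are independent. So $\VV Z=2s/45$ for $s\ge5$. Since $Z$ is $2$-local with influence at most $2$, Theorem~\ref{t:local} shows that it is asymptotically normal. Therefore so is $N$.

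Suppose instead that $s\asymp n^{2/3}$. Then $Y=0$ with probability $1-o(1)$, and $\EE N\lesssim n^{2/3}$. So $|N-\EE N|\lesssim n^{2/3}$ with probability $1-o(1)$.

Consider windows of length $7$ in the first quarter of $[n]$ whose first three points are fixed and whose last four are sent to the last quarter in the relative order $8567$. Their expected number is $\gtrsim n\rho^4$. Every fixed point in the middle half completes such a window to an occurrence. So $\EE N^2\gtrsim n^3\rho^4\asymp n^{5/3}$, and $\sd N\gtrsim n^{5/6}$. Hence $(N-\EE N)/\sd N\to0$ in probability.
\end{proof}

\section{Concluding Remarks}\label{s:end}

\subsection{Patterns with several long blocks or mixed blocks}
Theorem~\ref{t:sharp} gives a necessary and sufficient condition for normality for classical and consecutive patterns. For the remaining patterns, the condition $n\rho^b\to\infty$ is the best one depending only on $b$, but it is not always necessary. By Theorem~\ref{t:sharp}(4), an exact criterion cannot in general be a single threshold. We have not found such a criterion.

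\begin{problem}
Given a vincular pattern with $b\ge2$ and $m\ge2$, find all limit laws of $N$ when $n\rho^b$ is bounded.
\end{problem}

\subsection{Degenerate regular statistics}
Corollary~\ref{c:regular} gives asymptotic normality whenever $\VV(\stat)/n^{2h-2}\to\infty$. It says nothing about the distribution when this ratio is bounded.

\begin{problem}
Classify the limit laws of regular statistics of height $h$ on classes where the variance is $O(n^{2h-2})$.
\end{problem}

\end{document}
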